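\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{question}{Question}

\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pd}{\operatorname{proj.dim}}

\begin{document}

\title[A short proof of the Ahn--Kwak theorem]
{A short proof of the Ahn--Kwak theorem on projective schemes with property $\mathbf{N}_{3,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective scheme $X$ has property $\N_{d,p}$ if, for $i\le p$, its coordinate ring has no minimal $i$-th syzygy of degree $d+i$ or more. For $d=3$, Ahn and Kwak bounded the length of a finite linear section of $X$ in terms of one Betti number and the Green--Lazarsfeld index. They also showed that property $\N_{3,e}$ in codimension $e$ forces $\deg(X)\le\binom{e+2}{2}$, with equality exactly when $X$ is arithmetically Cohen--Macaulay with $3$-linear resolution. We give a short proof of the whole theorem, valid for all closed subschemes in any characteristic. It rests on one inequality, which comes from the Nullstellensatz and the long exact sequence of $\Tor$.
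\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field, and let $X\subset\PP^{n+e}$ be a closed subscheme of dimension $n\ge0$ and codimension $e\ge1$. We denote by $R$ the coordinate ring of $\PP^{n+e}$, by $I_X$ the saturated ideal of $X$, and by $\beta_{i,j}=\dim_k\Tor_i^R(R/I_X,k)_{i+j}$ the graded Betti numbers.

Syzygies of low degree limit the length of the finite linear sections of $X$. For schemes cut out by quadrics, Eisenbud, Green, Hulek and Popescu made this precise as follows.

\begin{thm}[{\cite[Theorem 1.1]{EGHP}}]\label{thm:EGHP}
If $X$ has property $\N_{2,p}$ and meets a linear space $L$ of dimension at most $p$ in a finite scheme, then $\deg(X\cap L)\le 1+\dim L$.
\end{thm}

Ahn and Kwak extended this to the next row of the Betti table and determined when the degree is maximal. The purpose of this paper is to give a simpler proof of their result.

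\begin{thm}[{\cite[Theorem 1.2]{AK}}]\label{thm:main}
Let $p$ be the Green--Lazarsfeld index of $X$.
\begin{itemize}
\item[(a)] If $X$ has property $\N_{3,\alpha}$ and meets a linear space $L$ of dimension $\alpha\le e$ in a finite scheme, then
\[
\deg(X\cap L)\le 1+\alpha+\min\left\{\frac{|\alpha-p|(\alpha+p+1)}{2},\ \beta_{\alpha,2}\right\}.
\]
\item[(b)] If $X$ has property $\N_{3,e}$, then $\deg(X)\le\binom{e+2}{2}$. Equality holds if and only if $X$ is arithmetically Cohen--Macaulay and $I_X$ has a $3$-linear resolution; in that case $X$ is $3$-regular.
\end{itemize}
\end{thm}

In \cite{AK} the scheme is reduced and non-degenerate and $k$ has characteristic zero. We need none of these assumptions.

The original proof of (a) eliminates one variable at a time and compares Betti numbers over the resulting chain of polynomial rings by the elimination mapping cone sequence; for $\alpha\le p$ it quotes Theorem~\ref{thm:EGHP}. The original proof of (b) adds generic initial ideals and the Eliahou--Kervaire formula. Part (b) has since been reproved, for every $\N_{d,e}$, in several ways. Cuong and Kwak \cite[Theorem 1.1 and Corollary 2.8]{CK} bound the reduction number by the mapping cone sequence, count generators over a Noether normalization, and settle the case of equality using initial ideals and results of Trung and of Eisenbud and Goto. Ahn, Han and Kwak \cite[Section 3]{AHK} go through a syzygetic B\'ezout theorem, again based on the mapping cone. Ha, Kwon, Lee and Park \cite[Theorem 4.1]{HKLP} deduce (b) in a few lines from the Boij--S\"oderberg decomposition theorem. The proofs in \cite{CK} and \cite{HKLP} already allow arbitrary schemes and any characteristic.

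Our proof avoids all of this machinery. If a linear space $\Lambda$ misses $X$, then some equations of $X$ restrict to pure powers of the coordinates of $\Lambda$. These equations form a regular sequence on the coordinate ring of $\Lambda$, and they act as zero on $\Tor^R(R/I_X,-)$. The resulting connecting homomorphisms are therefore surjective, and a count of dimensions in one degree gives Lemma~\ref{lem:key}. Both terms of the minimum in (a), Theorem~\ref{thm:EGHP}, and part (b) all follow from this lemma and textbook facts.

The simplification lies in the proof of the lemma, whose statement is essentially known. Under property $\N_{s+1,\alpha}$ it is contained in \cite[Corollary 2.5]{AK}. The vanishing that it implies is a case of a bound of Eisenbud, Huneke and Ulrich \cite[Corollary 2.5]{EHU}, and the full inequality can be deduced from \cite[Proposition 3.6]{KPU}; both of those results are proved with spectral sequences and local duality. The device used here is the analogue for $\Tor$ of Rees's classical dimension shifting for $\operatorname{Ext}$ (see \cite[Lemma 1.2.4]{BH}). In Section~3, the idea of passing to a hyperplane of $L$ that misses $X$ is taken from \cite{AK}, and the idea of comparing $\deg(X)$ with a number of module generators is taken from \cite{CK}.

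\section{Preliminaries}

\subsection{Notation and definitions}\label{sec:notation}
\begin{itemize}
\item We put $A=R/I_X$. Its minimal graded free resolution is $F_\bullet$, with $F_i=\bigoplus_jR(-i-j)^{\beta_{i,j}}$.

\item \emph{Property $\N_{d,\alpha}$} means that $\beta_{i,j}=0$ whenever $i\le\alpha$ and $j\ge d$. The ideal $I_X$ has a \emph{$d$-linear resolution} if $\beta_{i,j}=0$ whenever $i\ge1$ and $j\ne d-1$.

\item The \emph{Green--Lazarsfeld index} is the supremum of the integers $p\ge0$ for which $\N_{2,p}$ holds. If it is infinite, the minimum in Theorem~\ref{thm:main}(a) is read as $\beta_{\alpha,2}=0$.

\item The empty set counts as a linear space of dimension $-1$, with coordinate ring $k$.

\item Let $S\subset R$ be generated by $n+1$ independent linear forms, and suppose that $A$ is a finite $S$-module. We use two standard facts. First, $\deg(X)=\rank_SA$, as one sees from the leading coefficient of the Hilbert polynomial. Second, the Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH}, applied over $S$ and over $R$, gives
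\[
A\text{ is Cohen--Macaulay}\iff A\text{ is free over }S\iff \pd_RA=e.
\]
When these conditions hold, $X$ is called \emph{arithmetically Cohen--Macaulay}.
\end{itemize}

\subsection{Restriction to a disjoint linear space}

\begin{lemma}\label{lem:key}
Let $\Lambda$ be a linear space of dimension $\alpha-1$ disjoint from $X$, and put $B=R/(I_X+I_\Lambda)$. If $s$ is an integer such that $\beta_{\alpha,j}=0$ for all $j>s$, then
\[
\dim_kB_s\le\beta_{\alpha,s}.
\]
\end{lemma}

\begin{proof}
Write $R/I_\Lambda=k[x_1,\dots,x_\alpha]$. By the Nullstellensatz there are forms $f_1,\dots,f_\alpha\in I_X$ of some degree $m\ge1$ with $f_i\equiv x_i^m \pmod{I_\Lambda}$. The graded $R$-modules $Q^{(i)}=k[x_1,\dots,x_\alpha]/(x_1^m,\dots,x_i^m)$ thus fit into exact sequences
\[
0\longrightarrow Q^{(i-1)}(-m)\xrightarrow{\ f_i\ }Q^{(i-1)}\longrightarrow Q^{(i)}\longrightarrow0
\qquad(1\le i\le\alpha).
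\]
Since $f_iA=0$, multiplication by $f_i$ is zero on $\Tor^R(A,-)$. Hence each connecting homomorphism
\[
\Tor_i^R(A,Q^{(i)})\longrightarrow\Tor_{i-1}^R(A,Q^{(i-1)})(-m)
\]
is surjective. Put $Q=Q^{(\alpha)}$. Composing these maps gives a surjection
\[
\Tor_\alpha^R(A,Q)\twoheadrightarrow (A\otimes_RQ^{(0)})(-\alpha m)=B(-\alpha m).
\]
Its source is a subquotient of $F_\alpha\otimes_RQ$, so in degree $\alpha m+s$ we find
\[
\dim_kB_s\le\sum_j\beta_{\alpha,j}\,\dim_kQ_{\alpha(m-1)+s-j}.
\]
The top degree of $Q$ is $\alpha(m-1)$, and in that degree $Q$ is spanned by $(x_1\cdots x_\alpha)^{m-1}$. So the terms with $j<s$ vanish and the term with $j=s$ is $\beta_{\alpha,s}$. The terms with $j>s$ vanish by hypothesis.
\end{proof}

\section{Linear sections and degree of schemes satisfying property $\N_{3,\alpha}$}

\subsection{The proof of Theorem~\ref{thm:main} (a)}

\begin{proof}
Choose a hyperplane $\Lambda=\{\ell=0\}$ of $L$ that misses the finite scheme $X\cap L$. Put $C=R/(I_X+I_L)$ and $B=C/\ell C=R/(I_X+I_\Lambda)$. Then $\dim_kC_j\le\dim_kC_{j-1}+\dim_kB_j$ for all $j$, and $\dim_kC_j=\deg(X\cap L)$ for large $j$. Therefore $\deg(X\cap L)\le\dim_kB$.

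By property $\N_{3,\alpha}$, Lemma~\ref{lem:key} applies for every $s\ge2$. It gives $\dim_kB_2\le\beta_{\alpha,2}$, and $B_s=0$ for $s\ge3$. As $B$ is a quotient of $R/I_\Lambda=k[x_1,\dots,x_\alpha]$, we get
\begin{equation}\label{eq:length}
\deg(X\cap L)\le1+\alpha+\dim_kB_2\le1+\alpha+\beta_{\alpha,2}.
\end{equation}
If $\alpha\le p$, then $\beta_{\alpha,2}=0$ and we are done.

If $\alpha>p$, apply the lemma with $s=2$ to the $(p-1)$-dimensional subspace $x_{p+1}=\dots=x_\alpha=0$ of $\Lambda$. By property $\N_{2,p}$, it shows that $B/(x_{p+1},\dots,x_\alpha)B$ vanishes in degree $2$. So $B_2$ is spanned by the quadratic monomials that do not lie in $k[x_1,\dots,x_p]$, and
\[
\dim_kB_2\le\binom{\alpha+1}{2}-\binom{p+1}{2}=\frac{(\alpha-p)(\alpha+p+1)}{2}.
\]
Together with \eqref{eq:length}, this proves (a).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main} (b)}

\begin{proof}
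Since $\dim X=n$, we can choose coordinates $x_1,\dots,x_e,y_0,\dots,y_n$ such that the $(e-1)$-plane $\Lambda=\{y_0=\dots=y_n=0\}$ misses $X$. Put $S=k[y_0,\dots,y_n]$, and let $G\subset R$ be the $S$-module generated by the monomials of degree at most $2$ in $x_1,\dots,x_e$. It is free of rank $\binom{e+2}{2}$ and contains every form of $R$ of degree at most $2$.

By Lemma~\ref{lem:key} and property $\N_{3,e}$, the ring $A/(y_0,\dots,y_n)A$ vanishes in degrees $\ge3$. By the graded Nakayama lemma, $G$ maps onto $A$. Setting $K=G\cap I_X$, we have an exact sequence of graded $S$-modules
\begin{equation}\label{eq:presentation}
0\longrightarrow K\longrightarrow G\longrightarrow A\longrightarrow0.
\end{equation}
Taking ranks gives
\[
\deg(X)=\binom{e+2}{2}-\rank_SK.
\]
This proves the bound. Since $K$ is torsion-free, equality holds if and only if $K=0$.

Suppose that $K=0$. Then $A\cong G$ is free over $S$, so $A$ is Cohen--Macaulay and $F_\bullet$ has length $e$. Property $\N_{3,e}$ therefore gives $\beta_{i,j}=0$ for all $i$ and all $j\ge3$. Also $I_X$ has no nonzero form of degree at most $2$, because such a form would lie in $K$. By the minimality of $F_\bullet$, it follows that $\beta_{i,j}=0$ for $i\ge1$ and $j\le1$. Thus the resolution of $I_X$ is $3$-linear, and in particular $X$ is $3$-regular.

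Conversely, suppose that $A$ is Cohen--Macaulay and that $I_X$ has a $3$-linear resolution. Then $A$ is free over $S$, so \eqref{eq:presentation} splits. Hence $K$ is a graded quotient of $G$ and is generated in degrees at most $2$. But $K\subset I_X$ vanishes in those degrees, so $K=0$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The following remarks record two further consequences of the lemma.

\begin{remark}
Suppose that $X$ has property $\N_{d,e}$ with $d\ge2$, and let $G$ be generated by the monomials of degree at most $d-1$. The same argument gives $\deg(X)\le\binom{e+d-1}{d-1}$, with equality exactly when $X$ is arithmetically Cohen--Macaulay with $d$-linear resolution. This recovers the answer given in \cite{CK,AHK,HKLP} to the question at the end of \cite{AK}.
\end{remark}

\begin{remark}\label{rem:sharper}
For $\alpha>p$, the proof of (a) used a single $(p-1)$-plane in $\Lambda$. Using all of them, in the manner of \cite[Section 6]{EHU}, gives
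\[
\deg(X\cap L)\le1+\alpha+\binom{\alpha-p+1}{2},
\]
which improves the first term of the minimum in (a) when $p\ge1$. To see this, regard the dual of $B_2$ as a space of symmetric bilinear forms on $V=\langle x_1,\dots,x_\alpha\rangle$. If one of these forms has rank at most $p$, then its radical contains a subspace $U\subset V$ of dimension $\alpha-p$. The form then factors through $(B/UB)_2$, which is zero by Lemma~\ref{lem:key} and property $\N_{2,p}$. So the dual of $B_2$ meets the cone of symmetric forms of rank at most $p$ only in the origin. That cone has codimension $\binom{\alpha-p+1}{2}$, whence $\dim_kB_2\le\binom{\alpha-p+1}{2}$. Now apply \eqref{eq:length}.
\end{remark}

For $\alpha=e$, this last bound is attained when $p=0$ by the extremal schemes of Theorem~\ref{thm:main}(b), and when $p=e-1$ by elliptic normal curves of degree $e+2$. We have not determined what happens in between.

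\begin{question}
For which $0<p<e-1$ is there a scheme of codimension $e$ with property $\N_{3,e}$, Green--Lazarsfeld index $p$, and degree $1+e+\binom{e-p+1}{2}$?
\end{question}

\begin{thebibliography}{EGHP}

\bibitem[AHK]{AHK}
J. Ahn, K. Han and S. Kwak,
\emph{On the first nontrivial strand of syzygies of projective schemes and condition $\mathrm{ND}(\ell)$},
Algebra Number Theory \textbf{17} (2023), no.~8; arXiv:2011.06785.

\bibitem[AK]{AK}
J. Ahn and S. Kwak,
\emph{On syzygies, degree, and geometric properties of projective schemes with property $\mathbf{N}_{3,p}$},
J. Pure Appl. Algebra \textbf{219} (2015), 2724--2739; arXiv:1402.3100.

\bibitem[BH]{BH}
W. Bruns and J. Herzog,
\emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CK]{CK}
D. T. Cuong and S. Kwak,
\emph{The reduction number and degree bound of projective subschemes},
Trans. Amer. Math. Soc. \textbf{373} (2020), 1153--1180; arXiv:1811.08386.

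\bibitem[EGHP]{EGHP}
D. Eisenbud, M. Green, K. Hulek and S. Popescu,
\emph{Restricting linear syzygies: algebra and geometry},
Compos. Math. \textbf{141} (2005), 1460--1478; arXiv:math/0404516.

\bibitem[EHU]{EHU}
D. Eisenbud, C. Huneke and B. Ulrich,
\emph{The regularity of Tor and graded Betti numbers},
Amer. J. Math. \textbf{128} (2006), 573--605; arXiv:math/0405373.

\bibitem[HKLP]{HKLP}
D. Ha, M. Kwon, J. Lee and J. Park,
\emph{Upper bounds for graded Betti numbers of projective schemes in the first nontrivial strand},
arXiv:2507.17231.

\bibitem[KPU]{KPU}
A. R. Kustin, C. Polini and B. Ulrich,
\emph{Degree bounds for local cohomology},
arXiv:1505.05209.

\end{thebibliography}

\noindent{\footnotesize Results in the articles above are cited by their numbers in the arXiv versions.}

\end{document}
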